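\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ct}[1]{\langle #1\rangle}
\newcommand{\m}{\mathfrak m}
\let\La\Lambda
\let\al\alpha
\let\ga\gamma
\let\dl\delta
\let\ka\kappa
\let\si\sigma
\let\om\omega
\let\der\partial
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Atoms and the exact modulus of Dwork congruences]
{Atoms and the exact modulus of Dwork congruences\\ for tuples of Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dwork congruences; constant terms; Laurent polynomials; zero-sum relations; $p^s$-approximation polynomials}
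\subjclass[2020]{11D79 (11A07, 11B65, 12H25, 33C05)}

\begin{abstract}
We determine the largest power of a prime $p$ modulo which the Dwork-type congruence of Varchenko and Zudilin holds for all tuples of Laurent polynomials with prescribed supports. The supports are arbitrary finite sets containing the origin, and no admissibility is assumed. The exponent is given by a shortest path problem for minimal zero-sum relations among the supports.

As applications we prove the conjecture of Varchenko and Zudilin on symmetrized congruences, and show that for a fixed support the exact exponent is $\mu s+O(1)$, where $s$ is the length of the tuple and $\mu\in[0,1]$ is rational.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents\par}

\section{Introduction}

Let $p$ be an odd prime and $F_s(z)$ the sum of the first $p^s$ terms of the series ${}_2F_1(\frac12,\frac12;1;z)$. Dwork \cite{Dw} proved that
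\begin{equation}\label{Dw}
F_{s+1}(z)F_{s-1}(z^p)\equiv F_s(z)F_s(z^p)\pmod{p^s},
\end{equation}
and obtained the unit root of the Legendre family as the limit of $F_{s+1}(z)/F_s(z^p)$. The exponent of the modulus is the rate of that convergence. Samol and van Straten \cite{SvS}, Mellit \cite{Me}, and Mellit and Vlasenko \cite{MV} found such congruences for the constant terms of powers of a Laurent polynomial whose Newton polytope has the origin as its only interior lattice point.

Varchenko and Zudilin \cite{VZ1} passed from one polynomial to a tuple $a=(\La_0,\dots,\La_{s-1})$ of Laurent polynomials in two groups of variables $t,z$. Write $\ct a$ for the constant term in $t$ of $\La_0\La_1^p\cdots\La_{s-1}^{p^{s-1}}$. Let $a'$ be $a$ without its first entry, let $*$ denote concatenation, and let $\si$ be the substitution $z\mapsto z^p$. Their main theorem is the congruence
\begin{equation}\label{D}
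\ct{a*b}\cdot\si\ct{a'*c}\equiv\ct{a*c}\cdot\si\ct{a'*b}
\end{equation}
modulo $p^s$, for odd $p$ and for tuples whose Newton polytopes satisfy a system of lattice point conditions called admissibility.

The theorem was extended in \cite{VZ2, Va}, following \cite{Vl}, to nondegenerate Hasse--Witt matrices of admissible tuples. Those papers also treat derivatives $\der=\der/\der z_i$, for which the scalar congruence is
\begin{equation}\label{L}
\der\ct{a*b}\cdot\ct{a*c}\equiv\ct{a*b}\cdot\der\ct{a*c}.
\end{equation}
A cohomological theory is developed in \cite{BV}. For vertex functions and their $q$-deformations see \cite{Ko, KS}, and for higher moduli for special series and special Frobenius lifts see \cite{PM}. As far as we know, the modulus of \eqref{D} in the absence of admissibility has not been determined.

In this paper we determine it. For every entry of $a,b,c$ we prescribe a finite set of exponents of $t$ containing $0$. To these sets we attach finitely many zero-sum relations, called atoms. An atom has a cost, which counts carries in base $p$. Let $e$ be the smaller of $s$ and the least cost of a chain of overlapping atoms that reaches $b$ or $c$; see Definition \ref{def chain}. Our main result, Theorem \ref{main}, says that for every prime $p$,
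\begin{quote}
\emph{each of the congruences \eqref{D} and \eqref{L} holds modulo $p^n$ for all tuples with the prescribed supports if and only if $n\le e$.}
\end{quote}
The same exponent governs a polarized form of \eqref{D}, in which the entries are formal linear combinations of Laurent polynomials.

The proof does not use ghosts. As in \cite{SvS, Me, MV, VZ1}, terms on the two sides cancel through an exchange of parts between the two factors. Without admissibility there is no distinguished place at which to exchange, and the remaining terms could add up to a multiple of a higher power of $p$. We resolve the first difficulty in Section \ref{sec 3} by a counting argument, and the second in Section \ref{sec 4} with the help of Menger's theorem.

In Section \ref{sec 5} we recover the theorem of \cite{VZ1}, now for all primes, with $s$ lattice point conditions on $a$ and none on $b,c$. We also prove the symmetrized congruences conjectured in \cite[Conjecture 7.1]{VZ1}, see Theorem \ref{thm conj}.

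In Section \ref{sec 6} all entries have the same support. We show that the exact exponent is then $\mu s+O(1)$ with rational $\mu$. The number $\mu$ is an analog of Blache's $p$-density \cite{Bl}, which controls valuations of exponential sums. Fractional values do occur: for odd $p$ and the monomials $t^{-1},1,t,t^{p+1}$ the exact exponent is $\lceil s/2\rceil$.

\section{On atoms}
\label{sec 2}

From now on $p$ is any prime, and $v_p$ is the $p$-adic valuation.

\subsection{The theorem of Varchenko and Zudilin}

We consider Laurent polynomials in $t=(t_1,\dots,t_r)$ with coefficients in $R=\Z_p[z^{\pm1}]$, where $z$ is an arbitrary finite collection of variables. The substitution $\si$ acts on $R$. The length of a tuple $a$ is $l(a)$, and $\ct a=1$ if $a$ is empty. A tuple whose entries have Newton polytopes $N_0,\dots,N_{l-1}$ with respect to $t$ is \emph{admissible} if
\[
(N_i+pN_{i+1}+\dots+p^{j-i}N_j)\cap p^{j-i+1}\Z^r=\{0\}\qquad\text{for}\quad 0\le i\le j<l.
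\]
In particular, every $N_i$ must contain the origin.

\begin{thm}[{\cite[Theorem 2.9]{VZ1}}]
\label{thm VZ}
If $p$ is odd and $a*b$, $a*c$, $a'*b$, $a'*c$ are admissible, then \eqref{D} holds modulo $p^{l(a)}$.
\end{thm}

This theorem is not used below.

\subsection{Sites and supports}

Fix the lengths of $a,b,c$, with $s=l(a)\ge1$ and with $b,c$ not both empty. Let $A,B,C$ be disjoint sets that index the entries of $a,b,c$. Their elements are called \emph{sites}. The \emph{level} $\ell(x)$ of a site $x$ is its position in $a*b$ or $a*c$, counted from zero. Thus the levels in $A$ are $0,\dots,s-1$, and the levels in $B$ and in $C$ begin with $s$.

For every site $x$ fix a finite set $S_x\subset\Z^r$ containing $0$, and put $\mathbf S=(S_x)$. The tuples $a,b,c$ are \emph{supported in} $\mathbf S$ if the entry at each site $x$ has the form $\La_x=\sum_{u\in S_x}f_ut^u$ with $f_u\in R$. Coefficients may vanish, so any three tuples are supported in some $\mathbf S$.

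A \emph{choice} at $x$ is a vector $k=(k_u)_{u\in S_x\setminus\{0\}}$ of nonnegative integers with sum $|k|\le p^{\ell(x)}$. We think of $k$ as consisting of $k_u$ copies of $u$. Put $k_0=p^{\ell(x)}-|k|$ and
\[
y(k)=\sum_u k_uu,\qquad M_x(k)=\frac{(p^{\ell(x)})!}{\prod_{u\in S_x}k_u!},\qquad f^k=\prod_{u\in S_x}f_u^{k_u},
\]
so that $\La_x^{p^{\ell(x)}}=\sum_kM_x(k)f^kt^{y(k)}$. Put also
\[
\ka_x(k)=v_p(M_x(k)),\qquad \nu_x(k)=\min_{u\in S_x}v_p(k_u).
\]
We have $\nu_x(k)\le\ell(x)=\nu_x(0)$. If $k\ne0$, the minimum is attained at some $u\ne0$.

\subsection{Definition of atoms}

A \emph{relation} is a family $\ga=(\ga_x)$ of choices, one at each site, which vanishes on $B$ or on $C$ and satisfies $\sum_xy(\ga_x)=0$. We regard $\ga$ as an integer vector with coordinates $\ga_{x,u}$, $u\ne0$. It \emph{occupies} $x$ if $\ga_x\ne0$. Two relations \emph{meet} if they occupy a common site. Put
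\[
M(\ga)=\prod_xM_x(\ga_x),\qquad \ka(\ga)=v_p(M(\ga)),\qquad \nu(\ga)=\min_{x,\;u\ne0}v_p(\ga_{x,u}).
\]
Then
\begin{equation}\label{nu}
\nu(\ga)\le\nu_x(\ga_x)\le\ell(x)\qquad\text{if $\ga$ occupies $x$}.
\end{equation}

\begin{defn}
A nonzero relation $\ga$ is an \emph{atom} if $\sum_{x\in J}y(\ga_x)\ne0$ for every nonempty proper subset $J$ of the set of sites occupied by $\ga$.
\end{defn}

Every relation is a sum of atoms no two of which meet. We call such a presentation a \emph{splitting}. It need not be unique. The function $\ka$ is additive over a splitting.

For $j\ge1$ define
\[
\ka^{(j)}(\ga)=\sum_{\ell(x)\ge j}\Big\lceil\sum_{u\ne0}\{\ga_{x,u}/p^j\}\Big\rceil,
\]
where braces denote the fractional part.

\begin{lem}
\label{lem sub}
We have $\ka(\ga)=\sum_{j\ge1}\ka^{(j)}(\ga)$. If two relations $\ga,\dl$ meet and $\ga+\dl$ is a relation, then $\ka(\ga+\dl)<\ka(\ga)+\ka(\dl)$.
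\end{lem}

\begin{proof}
Legendre's formula gives $\ka_x(k)=\sum_{j=1}^{\ell(x)}\sum_{u\in S_x}\{k_u/p^j\}$. The inner sum is an integer and its term with $u=0$ lies in $[0,1)$. This proves the first statement.

Each ceiling in the definition of $\ka^{(j)}$ is subadditive. At a site $x$ occupied by both relations we have $0<|\ga_x|,|\dl_x|<p^{\ell(x)}$, so that $\ell(x)\ge1$. The ceiling with this $x$ and $j=\ell(x)$ equals $1$ for $\ga$ and for $\dl$, and is at most $1$ for $\ga+\dl$.
\end{proof}

\subsection{Chains}

\begin{defn}
\label{def chain}
A \emph{chain} is a sequence of atoms $\ga^1,\dots,\ga^m$ in which consecutive atoms meet and $\ga^m$ occupies a site of $B\cup C$. Its \emph{cost} is
\[
\nu(\ga^1)+\ka(\ga^1)+\dots+\ka(\ga^m).
\]
The \emph{exponent} $e(\mathbf S)$ is the minimum of $s$ and the costs of all chains.
\end{defn}

There are finitely many atoms, so $e(\mathbf S)$ is found from a shortest path in a finite graph.

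\subsection{Mixed tuples}

In a \emph{mixed tuple} supported in $\mathbf S$, the entry at $x$ is a finite formal sum $\sum_i\xi_{x,i}[\La_{x,i}]$. Here the $\La_{x,i}$ are Laurent polynomials with exponents in $S_x$, and the $\xi_{x,i}$ are new variables, which are \emph{fixed} by $\si$. We extend $\ct{\,\cdot\,}$ to mixed tuples multilinearly in the symbols $[\La]$. Its values lie in $R[\xi]$.

\subsection{The exact modulus}

\begin{thm}
\label{main}
For any prime $p$, any $\mathbf S$ as above, and any integer $n\ge0$, the following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item Congruence \eqref{D} holds modulo $p^n$ for all tuples $a,b,c$ supported in $\mathbf S$.
\item Congruence \eqref{D} holds modulo $p^n$ for all mixed tuples supported in $\mathbf S$.
\item Congruence \eqref{L} holds modulo $p^n$ for all tuples supported in $\mathbf S$ and all $\der=\der/\der z_i$.
\item $n\le e(\mathbf S)$.
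\end{enumerate}
\end{thm}

Clearly (ii) implies (i). We prove (iv)$\Rightarrow$(ii) and (i)$\Rightarrow$(iii) in Section \ref{sec 3}, and (iii)$\Rightarrow$(iv) in Section \ref{sec 4}. In both sections $e=e(\mathbf S)$.

\section{Congruences modulo $p^e$}
\label{sec 3}

\subsection{One site}

For a family $w=(w_{x,k})$ indexed by sites and choices put
\[
\Phi_B(w)=\sum_{\ga|_C=0}\ \prod_{x\in A\cup B}w_{x,\ga_x},\qquad
\Phi_C(w)=\sum_{\ga|_B=0}\ \prod_{x\in A\cup C}w_{x,\ga_x},
\]
where the sums are over relations. Take mixed tuples $a,b,c$, and let $f_{x,i}$ be the vector of coefficients of $\La_{x,i}$. Define
\[
w_{x,k}=M_x(k)\sum_i\xi_{x,i}f_{x,i}^k,\qquad
w'_{x,k}=\frac{(p^{\ell(x)-1})!}{\prod_{u\in S_x}(k_u/p)!}\sum_i\xi_{x,i}\,\si(f_{x,i})^{k/p},
\]
the second formula being used when $\ell(x)\ge1$ and $p\mid k$. Put $w'_{x,0}=1$ at the site of level zero, and $w'_{x,k}=0$ in all other cases. The multinomial theorem gives
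\begin{equation}\label{Phi}
\ct{a*b}=\Phi_B(w),\qquad \si\ct{a'*b}=\Phi_B(w'),
\end{equation}
and similarly for $c$ and $\Phi_C$.

\begin{lem}
\label{lem site}
We have $w'_{x,k}\equiv0\pmod{p^{\ka_x(k)}}$ and $w_{x,k}\equiv w'_{x,k}\pmod{p^{\ka_x(k)+\nu_x(k)}}$.
\end{lem}

\begin{proof}
Let $\nu=\nu_x(k)$. At level zero $\ka_x(k)=\nu=0$. If $\ell(x)\ge1$ and $\nu=0$, then $w'_{x,k}=0$ and the claim is clear. Let $\nu\ge1$. Denote by $\Pi(N)$ the product of the integers in $[1,N]$ prime to $p$. Since $(pN)!=p^NN!\,\Pi(pN)$, the quotient of the multinomial coefficients in $w_{x,k}$ and $w'_{x,k}$ is the unit $\Pi(p^{\ell(x)})/\prod_u\Pi(k_u)$. It is congruent to $1$ modulo $p^\nu$, because $\Pi(N)\equiv\Pi(p^\nu)^{N/p^\nu}$ whenever $p^\nu\mid N$. Finally, for $g\in R$ the congruence $g^p\equiv\si(g)\pmod p$ implies $g^{p^\nu}\equiv\si(g)^{p^{\nu-1}}\pmod{p^\nu}$. Hence $f^k\equiv\si(f)^{k/p}\pmod{p^\nu}$.
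\end{proof}

\subsection{The universal polynomial}

Introduce variables $P_{x,k}$ of weight $\ka_x(k)$ and $Q_{x,k}$ of weight $\ka_x(k)+\nu_x(k)$. Let
\[
D=\Phi_B(P+Q)\,\Phi_C(P)-\Phi_C(P+Q)\,\Phi_B(P)\ \in\ \Z[P,Q].
\]
By \eqref{Phi}, the substitution $P=w'$, $Q=w-w'$ turns $D$ into the difference of the two sides of \eqref{D}. By Lemma \ref{lem site}, to prove (iv)$\Rightarrow$(ii) it suffices to show that \emph{every monomial with nonzero coefficient in $D$ has weight at least $e$.}

Expand the two products without collecting. A \emph{term} of this expansion consists of a sign, a relation $\ga$ from the first factor, a relation $\dl$ from the second factor, and the set of \emph{marked} sites, those at which $Q$ is taken in place of $P$. Its monomial has two variables at each site of $A$ and one at each site of $B\cup C$.

If a site $x\in B\cup C$ is marked, the weight is at least $e$. Indeed, if $\ga_x=0$, then $Q_{x,0}$ has weight $\ell(x)\ge s$. If $\ga_x\ne0$, the atom occupying $x$ in a splitting of $\ga$ is a chain, of cost at most $\nu_x(\ga_x)+\ka(\ga)$.

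\begin{lem}
\label{lem one}
If $D$ contains a monomial of weight less than $e$, then it contains such a monomial which comes from exactly one term.
\end{lem}

\begin{proof}
Call $x\in A$ \emph{free} for a monomial if its variables at $x$ are $P_{x,k}P_{x,k'}$ with $k\ne k'$. Among the monomials of $D$ of least weight choose $\m$ with the fewest free sites. It has no variable $Q$ at $B\cup C$. Let $I$ be its set of free sites, and write $\m=\m'\prod_{x\in I}P_{x,k_x}P_{x,k'_x}$. For $\epsilon\in\{-1,0,1\}^I$ put
\[
\m_\epsilon=\m'\prod_{x\in I}P_{x,k_x}^{1+\epsilon_x}P_{x,k'_x}^{1-\epsilon_x}.
\]
In a term with monomial $\m_\epsilon$, the marks and the choices outside $I$ are determined by $\m'$ and the sign. On $I$ the term is described by the sets
\[
U=\{x\in I\mid\ga_x=k_x\},\qquad V=\{x\in I\mid\dl_x=k'_x\},
\]
and $\epsilon=1_U-1_V$. For each sign let $\mathcal U_\pm$ be the family of all $U\subset I$ for which the resulting $\ga$ satisfies $\sum_xy(\ga_x)=0$. Since $\m$ comes from some term, the sum of $y(k)$ over all variables of $\m$, with multiplicities, is zero. Hence the family $\dl$ described by $V$ is a relation if and only if $V\in\mathcal U_\pm$. The coefficient of $\m_\epsilon$ in $D$ is therefore
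\[
\#\{(U,V)\in\mathcal U_+^2\mid 1_U-1_V=\epsilon\}-\#\{(U,V)\in\mathcal U_-^2\mid 1_U-1_V=\epsilon\}.
\]
This is an even function of $\epsilon$. Suppose it is nonzero for some $\epsilon\ne0$. Then $D$ contains $\m_\epsilon$ and $\m_{-\epsilon}$. As $\m_\epsilon\m_{-\epsilon}=\m^2$, both have the least weight. They have fewer free sites than $\m$, a contradiction.

Put $n_\pm=\#\,\mathcal U_\pm$. Summing the coefficients over $\epsilon\ne0$ we get
\[
0=n_+(n_+-1)-n_-(n_--1)=(n_+-n_-)(n_++n_--1).
\]
The first factor is the coefficient of $\m$ and is nonzero. Hence $n_++n_-=1$, and this is the number of terms with monomial $\m$.
\end{proof}

\begin{proof}[Proof of {\rm(iv)$\Rightarrow$(ii)}]
Suppose that $D$ contains a monomial of weight less than $e$. Take the monomial and the term given by Lemma \ref{lem one}. All marked sites lie in $A$. Choose splittings of $\ga$ and $\dl$, and join their atoms into one list. Let $J$ consist of $B\cup C$ and of all sites occupied by atoms that begin a chain drawn from this list. An atom of the list which occupies a site of $J$ begins such a chain, so all its sites lie in $J$. Therefore
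\[
\sum_{x\in J}y(\ga_x)=\sum_{x\in J}y(\dl_x)=0.
\]
If no site of $J$ were marked, then exchanging $\ga_x$ and $\dl_x$ for all $x\in J$ would produce a term of the opposite sign with the same monomial. Hence some $x\in J\cap A$ is marked.

Let $\ga^1$ be the atom of $\ga$ occupying $x$ if $\ga_x\ne0$, and the atom of $\dl$ occupying $x$ otherwise. In both cases $\nu(\ga^1)\le\nu_x(\ga_x)$ by \eqref{nu}. The atom $\ga^1$ begins a chain that uses each member of the list at most once. Its cost is at most $\nu_x(\ga_x)+\ka(\ga)+\ka(\dl)$, which does not exceed the weight of the monomial. This contradicts the definition of $e$.
\end{proof}

\subsection{Derivatives}

\begin{proof}[Proof of {\rm(i)$\Rightarrow$(iii)}]
By the chain rule it suffices to consider $\La_x=\sum_{u\in S_x}z_{x,u}t^u$ with independent variables $z_{x,u}$. Put $F=\ct{a*b}$, $G=\ct{a*c}$, $F_1=\si\ct{a'*b}$, $G_1=\si\ct{a'*c}$. We have $FG_1\equiv GF_1\pmod{p^n}$.

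Apply (i) again after replacing one coefficient $z_{x,u}$ by $z_{x,u}+\zeta$, where $\zeta$ is one more variable of the group $z$. This changes $F_1$ and $G_1$ by multiples of $\zeta^p$. The coefficient of $\zeta$ gives $\der F\cdot G_1\equiv\der G\cdot F_1$ for $\der=\der/\der z_{x,u}$. The two congruences imply
\[
(\der F\cdot G-F\cdot\der G)\,G_1\equiv0\pmod{p^n}.
\]
The zero relation contributes to $G_1$ a monomial with coefficient $1$. Thus $G_1$ is nonzero modulo $p$ and can be cancelled.
\end{proof}

\section{Failure modulo $p^{e+1}$}
\label{sec 4}

To prove (iii)$\Rightarrow$(iv) we find tuples for which \eqref{L} fails modulo $p^{e+1}$. If $e=s$, take one entry of level $s$ equal to $z_1$ and all other entries equal to $1$. The two sides of \eqref{L} then differ by $\pm p^sz_1^{p^s-1}$.

In the rest of the section $e<s$, so that some chain has cost $e$. Stop this chain at the first atom that occupies a site outside $A$. By the symmetry between $b$ and $c$ we may assume that all its atoms vanish on $C$. In this section we consider only relations vanishing on~$C$.

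\subsection{The least chain}

Fix a coordinate $\iota=(x_0,u_0)$ at which the first atom of this chain has its least valuation. Call a list of atoms $\Delta=(\dl^1,\dots,\dl^n)$ \emph{rooted} if $\dl^1_\iota\ne0$. For such a list put
\[
W(\Delta)=\Big(v_p(\dl^1_\iota)+\sum_j\ka(\dl^j),\ \sum_j\dl^j\Big).
\]
These are vectors of nonnegative integers. We order them lexicographically, beginning with the first component. The order is compatible with addition, and every nonempty set has a least element.

Let $\Gamma=(\ga^1,\dots,\ga^m)$ be a rooted chain with the least value of $W$. The first component of $W$ for a rooted chain is at least its cost, so $W(\Gamma)=(e,\eta)$ with $\eta=\sum_i\ga^i$. The following properties hold, since otherwise deleting some atoms would give a rooted chain with smaller~$W$.
\begin{enumerate}[\rm(a)]
\item Only $\ga^m$ occupies a site of $B$, and $\ga^i,\ga^j$ do not meet if $|i-j|\ge2$.
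\item We have $v_p(\ga^j_\iota)>v_p(\ga^1_\iota)$ for $j\ge2$.
\end{enumerate}

\subsection{Two chains}

We use the following case of Menger's theorem \cite[Theorem 3.3.1]{Di}. Given two sets of vertices of a finite graph, either two vertex-disjoint paths lead from the first set to the second, or a set of at most one vertex meets all such paths.

\begin{lem}
\label{lem two}
Let $\Delta=(\dl^1,\dots,\dl^n)$ be any rooted list of atoms with sum $\eta$. Then $W(\Delta)\ge W(\Gamma)$. In the case of equality, the $m+n$ atoms of $\Gamma$ and $\Delta$ can be divided into two rooted chains, each having $W$ equal to $W(\Gamma)$.
\end{lem}

\begin{proof}
Consider the graph with the $m+n$ vertices $\ga^i,\dl^j$, in which two vertices are joined if the atoms meet. Call $\ga^1$ and $\dl^1$ sources, and call the atoms that occupy a site of $B$ sinks.

Suppose that one vertex lies on all paths from sources to sinks. Since $\Gamma$ is such a path, this vertex is some $\ga^i$. Remove it, and let $J$ be the set of sites occupied by the vertices reachable from the remaining sources. Then $J\cap B=\emptyset$. A remaining vertex has all its sites in $J$ if it is reachable, and none otherwise. Computing $\sum_{x\in J}y(\eta_x)$ from $\Delta$ and from $\Gamma$, we obtain
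\[
0=\sum_{x\in J}y(\ga^i_x).
\]
The atom $\ga^i$ occupies a site in $J$, namely $x_0$ if $i=1$, and a site shared with $\ga^{i-1}$ if $i>1$. It also occupies a site outside $J$, namely a site of $B$ if $i=m$, and a site shared with the unreachable vertex $\ga^{i+1}$ if $i<m$. This contradicts the definition of an atom.

Hence there are two disjoint paths to the sinks, one from $\ga^1$ and one from $\dl^1$. They are rooted chains $\Gamma_1,\Gamma_2$, and
\[
2W(\Gamma)\le W(\Gamma_1)+W(\Gamma_2)\le W(\Gamma)+W(\Delta).
\]
The second inequality is strict unless the paths use all vertices. Both statements follow.
\end{proof}

\begin{lem}
\label{lem merge}
For $1\le i<m$ the vector $\ga^i+\ga^{i+1}$ is not a relation.
\end{lem}

\begin{proof}
Otherwise replace $\ga^i,\ga^{i+1}$ in $\Gamma$ by the atoms of a splitting of their sum. If $i=1$, put first the new atom that occupies $x_0$. By (b), its coordinate $\iota$ has the same valuation as $\ga^1_\iota$. We obtain a rooted list $\Delta$ with sum $\eta$, and $W(\Delta)<W(\Gamma)$ by Lemma \ref{lem sub}. This contradicts Lemma \ref{lem two}.
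\end{proof}

\begin{lem}
\label{lem uniq}
The rooted chain with the least value of $W$ is unique.
\end{lem}

\begin{proof}
Let $\Gamma$ and $\Delta=(\dl^1,\dots,\dl^n)$ be two different such chains. They have the same sum, so neither is an initial segment of the other. Let $i$ be the first index with $\ga^i\ne\dl^i$. The initial segments of length $i$ have different sums. Interchanging the chains if necessary, we may assume that
\[
W(\ga^1,\dots,\ga^i)<W(\dl^1,\dots,\dl^i).
\]
In particular $i<m$. If $\ga^i$ met some $\dl^j$ with $j>i$, the rooted chain $\ga^1,\dots,\ga^i,\dl^j,\dots,\dl^n$ would have smaller $W$ than $\Delta$. Hence at every site $x$ occupied by $\ga^i$ we have, coordinatewise,
\[
\ga^i_x+\ga^{i+1}_x\le\sum_{j\ge i}\ga^j_x=\sum_{j\ge i}\dl^j_x=\dl^i_x.
\]
At all other sites $\ga^i+\ga^{i+1}$ agrees with $\ga^{i+1}$. So $|\ga^i_x+\ga^{i+1}_x|\le p^{\ell(x)}$ for all $x$, and $\ga^i+\ga^{i+1}$ is a relation. This contradicts Lemma \ref{lem merge}.
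\end{proof}

\subsection{A coefficient of valuation $e$}

\begin{proof}[Proof of {\rm(iii)$\Rightarrow$(iv)}]
Take $\La_x=1+\sum_{u\in S_x\setminus\{0\}}z_{x,u}t^u$ for $x\in A\cup B$, and $\La_x=1$ for $x\in C$. With $\der=\der/\der z_\iota$ we have
\[
z_\iota\big(\der\ct{a*b}\cdot\ct{a*c}-\ct{a*b}\cdot\der\ct{a*c}\big)
=\sum_{\al,\beta}(\al_\iota-\beta_\iota)M(\al)M(\beta)z^{\al+\beta},
\]
where $\al,\beta$ are relations and $\beta$ vanishes on $B$. We show that the coefficient of $z^\eta$ has valuation exactly $e$.

Let $\al+\beta=\eta$. Join splittings of $\al$ and $\beta$ into a list $\Delta$, putting first an atom whose coordinate $\iota$ has the least valuation. The list is rooted since $\eta_\iota\ne0$. The valuation of $(\al_\iota-\beta_\iota)M(\al)M(\beta)$ is at least the first component of $W(\Delta)$, which is at least $e$ by Lemma~\ref{lem two}.

Suppose that this valuation equals $e$. Then $W(\Delta)=W(\Gamma)$. By Lemmas \ref{lem two} and \ref{lem uniq} the atoms of $\Gamma$ and $\Delta$ together form two copies of $\Gamma$, so $\Delta$ is a permutation of $\Gamma$. Consecutive atoms of $\Gamma$ meet and cannot belong to the same splitting. The atom $\ga^m$ cannot belong to the splitting of $\beta$. Therefore
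\[
\al=\ga^m+\ga^{m-2}+\cdots,\qquad\beta=\ga^{m-1}+\ga^{m-3}+\cdots.
\]
By (a), this pair does occur in the sum, and $\ka(\al)+\ka(\beta)=\sum_i\ka(\ga^i)$. By (b), we have $v_p(\al_\iota-\beta_\iota)=v_p(\ga^1_\iota)$. Thus exactly one contribution to the coefficient of $z^\eta$ has valuation $e$, and all others have larger valuation. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Admissible cuts and symmetrized congruences}
\label{sec 5}

\subsection{Carries}

Let $\ga$ be a relation. Call an index $j\ge0$ \emph{closed} for $\ga$ if $p^j$ divides $\ga_x$ at all sites of level at least $j$. For $j\ge1$ this means that $\ka^{(j)}(\ga)=0$. At a closed index define the \emph{carry}
\[
q_j=p^{-j}\sum_{\ell(x)<j}y(\ga_x)=-p^{-j}\sum_{\ell(x)\ge j}y(\ga_x)\ \in\ \Z^r.
\]
We say that $\ga$ \emph{covers} $j$ unless $j$ is closed and $q_j=0$. Let $\tau(\ga)$ be the highest level of a site occupied by $\ga$.

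\begin{lem}
\label{lem cover}
An atom $\ga$ covers exactly the indices $j$ with $\nu(\ga)<j\le\tau(\ga)$. For a chain $\ga^1,\dots,\ga^m$, every $j$ with $\nu(\ga^1)<j\le s$ is covered by one of its atoms.
\end{lem}

\begin{proof}
Indices $j\le\nu(\ga)$ and $j>\tau(\ga)$ are closed. Their carries vanish, by \eqref{nu} in the first case and trivially in the second. Let $\nu(\ga)<j\le\tau(\ga)$ with $j$ closed. A coordinate of valuation $\nu(\ga)$ must lie at a level below $j$. Hence the occupied sites of level below $j$ form a nonempty proper subset of all occupied sites, and $q_j\ne0$.

For the second statement take the first $i$ with $\tau(\ga^i)\ge j$. If $i>1$, then $\nu(\ga^i)\le\tau(\ga^{i-1})<j$ by \eqref{nu}.
\end{proof}

\subsection{Admissible cuts}

For $0\le i<s$ let $N_i=\conv S_x$, where $x$ is the site of level $i$. Call $j\in\{1,\dots,s\}$ an \emph{admissible cut} if
\[
(N_0+pN_1+\dots+p^{j-1}N_{j-1})\cap p^j\Z^r=\{0\}.
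\]

\begin{thm}
\label{thm cut}
The exponent $e(\mathbf S)$ is at least the number of admissible cuts. Equality holds if $r=1$ and every $S_x$ is an interval of integers containing $-1,0,1$.
\end{thm}

\begin{proof}
Take a chain. At most $\nu(\ga^1)$ admissible cuts satisfy $j\le\nu(\ga^1)$. Any other admissible cut $j$ is covered by some $\ga^i$. If $j$ were closed for $\ga^i$, its carry would vanish by admissibility. So $\ka^{(j)}(\ga^i)\ge1$. This proves the inequality.

For the second statement let $b$ be nonempty, identify the sites of $A\cup B$ with their levels, and write $N_i=[-\al_i,\beta_i]$. For each $j=1,\dots,s$ we construct an atom that occupies $j$ and some site $i<j$, with $\ka=1$ if $j$ is an admissible cut and $\ka=0$ otherwise.

In the first case take $p^{j-1}$ copies of $1$ at the site $j-1$ and $p^{j-1}$ copies of $-1$ at the site $j$. In the second case we may assume by symmetry that $\sum_{n<j}p^n\beta_n\ge p^j$. Let $i$ be the largest index with $\sum_{i\le n<j}p^n\beta_n\ge p^j$. Put $u_j=-1$ and $u_n=\beta_n$ for $i<n<j$. There is an integer $u_i\in[1,\beta_i]$ with $\sum_{n=i}^jp^nu_n=0$. Take $p^n$ copies of $u_n$ at each site $n=i,\dots,j$. This is an atom, since only one $u_n$ is negative.

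Descending from $j=s$ by these atoms we reach the site $0$, and we use each $j$ at most once. In the reverse order they form a chain with $\nu(\ga^1)=0$, whose cost is at most the number of admissible cuts.
\end{proof}

If $a$ is admissible, all $s$ cuts are admissible for the sets of lattice points of its Newton polytopes. Hence \eqref{D} and \eqref{L} hold modulo $p^s$ for every prime and for arbitrary $b,c$. This contains Theorem \ref{thm VZ}.

\subsection{The conjecture of Varchenko and Zudilin}

Let $p$ be odd. For a string $d=(d_0,\dots,d_{l-1})$ of digits from $\{0,\dots,p-1\}$ put
\[
H(d)=\binom{(p^l-1)/2}{d_0+d_1p+\dots+d_{l-1}p^{l-1}}^2.
\]
Up to a common sign, these numbers are the coefficients of the $p^l$-approximation polynomial of ${}_2F_1(\frac12,\frac12;1;z)$ studied in \cite{VZ1}. For digits $\al,\beta$ and strings $k,k'$ of length $n$ define
\[
\mathcal B(\al,\beta;k,k')=\operatorname{Sym}\big(H(\al*k*\beta)\,H(k')-H(\al*k)\,H(k'*\beta)\big).
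\]
Here $\operatorname{Sym}$ is the sum of the $2^n$ expressions obtained by interchanging $k_i$ and $k'_i$ for all $i$ in a subset of $\{1,\dots,n\}$. The first statement below is \cite[Conjecture 7.1]{VZ1}, which was checked there for $n=1$.

\begin{thm}
\label{thm conj}
The integer $\mathcal B(\al,\beta;k,k')$ is divisible by $p^{n+1}$. For every odd $p$ and every $n$ there are digits for which it is not divisible by $p^{n+2}$.
\end{thm}

\begin{proof}
For a digit $d$ let $L_d=(t_1t_2)^{-d}\big((1+t_1)(1+t_2)\big)^{(p-1)/2}$. Then $H(d_0,\dots,d_{l-1})=\ct{L_{d_0},\dots,L_{d_{l-1}}}$. Consider the mixed tuples
\[
a=\big(L_\al,\ \xi_1[L_{k_1}]+\xi'_1[L_{k'_1}],\ \dots,\ \xi_n[L_{k_n}]+\xi'_n[L_{k'_n}]\big),\qquad b=(L_\beta),\qquad c=\emptyset.
\]
All entries are supported in $[1-p,p-1]^2\cap\Z^2$, so all $n+1$ cuts are admissible. By Theorems \ref{main} and \ref{thm cut}, the polynomial $\ct{a*b}\ct{a'}-\ct a\ct{a'*b}$ is divisible by $p^{n+1}$. Its coefficient of $\prod_i\xi_i\xi'_i$ is $\mathcal B(\al,\beta;k,k')$.

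If $\al=1$ and all other digits are zero, then $\mathcal B=2^{n-2}\big((p^{n+2}-1)^2-(p^{n+1}-1)^2\big)$, which has valuation $n+1$.
\end{proof}

\begin{rem}
Mixed tuples also give congruences of the form \eqref{Dw}. For $\La\in\Z_p[t^{\pm1}]$ take the entry $\sum_{d=0}^{p-1}\xi^{dp^i}[\La^d]$ at each level $i$. Then $\ct a=F_s(\xi)$ and $\ct{a'}=F_{s-1}(\xi^p)$, where now $F_s(\xi)=\sum_{n<p^s}\CT(\La^n)\xi^n$. If the origin is the only interior lattice point of the Newton polytope of $\La$, all cuts are admissible, and we recover \cite[Theorem 1]{MV}.
\end{rem}

\section{Tuples with a fixed support}
\label{sec 6}

Fix a finite set $S\subset\Z^r$ containing $0$. Let $E(s)$ be the largest $n$ such that \eqref{D} holds modulo $p^n$ whenever $l(a)=s$ and all entries of $a,b,c$ are supported in $S$. The lengths of $b,c$ are not restricted.

We identify sites with the levels $0,1,2,\dots$, and a relation occupies finitely many of them. By Theorem \ref{main}, $E(s)$ is the minimum of $s$ and the costs of the sequences of consecutively meeting atoms with $\tau(\ga^m)\ge s$. In particular, $E$ is nondecreasing.

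\subsection{Shifts}

For $n\ge-\nu(\ga)$, the \emph{shift} of a relation $\ga$ by $n$ has the choice $p^n\ga_x$ at the site $x+n$. Shifts preserve atoms and $\ka$, and add $n$ to $\nu$ and $\tau$. Denote by $h(\ga)$ the number of indices covered by $\ga$, and put $g(\ga)=h(\ga)-\ka(\ga)$. For an atom, $h=\tau-\nu$.

\begin{lem}
\label{lem anchor}
If $\ga$ is an atom with $g(\ga)>0$, then there is an atom $\al$ occupying the site $0$ with $\ka(\al)\le\ka(\ga)$ and $g(\al)\ge g(\ga)$.
\end{lem}

\begin{proof}
We use induction on the sum of the coordinates of $\ga$. After a shift, $\nu(\ga)=0$. We may assume that $\ga$ does not occupy $0$. Choose $x,u$ with $p\nmid\ga_{x,u}$. The site $x$ contributes to $\ka^{(j)}(\ga)$ for all $1\le j\le x$, so $x\le\ka(\ga)<\tau(\ga)$.

Move one copy of $u$ from the site $x$ to the site $0$. No fractional part in any $\ka^{(j)}$ increases. Split the new relation, and let $\beta$ be the atom that occupies the site $\tau(\ga)$. If $\beta$ occupies $0$, take $\al=\beta$. Otherwise $\beta$ occupies $x$, because $\ga$ is an atom. The site $x$ no longer contributes to $\ka^{(j)}$ for $j\le\nu(\beta)$, and $\nu(\beta)\le x$. Hence $\ka(\beta)\le\ka(\ga)-\nu(\beta)$ and $g(\beta)\ge g(\ga)$. The induction hypothesis applies to $\beta$.
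\end{proof}

\begin{lem}
\label{lem upper}
For every relation $\ga$ with $h(\ga)\ge1$ we have $E(h(\ga))\le\ka(\ga)$.
\end{lem}

\begin{proof}
Since $E(s)\le s$, we may assume that $g(\ga)>0$. Split $\ga$. An index covered by $\ga$ is covered by one of the atoms, so $g(\ga)$ is at most the sum of $g$ over the atoms. Apply Lemma \ref{lem anchor} to those with $g>0$, obtaining $\al^1,\dots,\al^m$. Then $\sum_ig(\al^i)\ge g(\ga)$ and $n:=\ka(\ga)-\sum_i\ka(\al^i)\ge0$.

Shift $\al^i$ by $n+\tau(\al^1)+\dots+\tau(\al^{i-1})$. Consecutive shifted atoms meet, and the cost of the sequence is $\ka(\ga)$. Its highest level is $n+\sum_i\tau(\al^i)=\ka(\ga)+\sum_ig(\al^i)\ge h(\ga)$.
\end{proof}

\subsection{The rate of growth}

\begin{thm}
\label{thm rate}
There is a rational number $\mu\in[0,1]$, depending on $S$ and $p$, such that
\[
\mu s\le E(s)\le\mu s+O(1)\qquad\text{for all}\quad s\ge1.
\]
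It is the smaller of $1$ and the infimum of $\ka(\ga)/h(\ga)$ over the relations with $h(\ga)>0$.
\end{thm}

\begin{proof}
We decompose relations into cycles, in the manner used for the $p$-density in \cite{Bl}. All carries lie in the finite set $V=\Z^r\cap\frac1{p-1}\conv S$. Let $i<j$ be closed indices of a relation with $q_i=q_j$. Call the choices at the levels $i,\dots,j-1$ a \emph{block} $\pi$. Let $\ka(\pi)$ be the sum of $\ka^{(n)}$ over $i<n\le j$, and let $h(\pi)$ be the number of covered indices in this range.

The block can be deleted, the higher choices being shifted by $i-j$. It can also be repeated, the new copy and the higher choices being shifted by $j-i$. Since $i,j$ are closed and $q_i=q_j$, both operations give relations. They change $\ka$ by $\mp\ka(\pi)$ and $h$ by $\mp h(\pi)$.

Call a block \emph{simple} if the closed indices in $(i,j]$ have distinct carries. Every index that is not closed contributes to $\ka$, so a simple block satisfies $h(\pi)-\ka(\pi)\le\#V$. Let $\mu$ be the smaller of $1$ and the infimum of $\ka(\pi)/h(\pi)$ over all simple blocks with $h(\pi)>0$. If such a ratio is at most $\rho<1$, then $h(\pi)\le\#V/(1-\rho)$. Hence either $\mu=1$ or $\mu$ is attained, and $\mu$ is rational.

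For any relation, the index $0$ and all large indices are closed with zero carry. A shortest block inside a given block is simple. So every relation can be exhausted by successive deletions of simple blocks, which gives $\ka(\ga)\ge\mu h(\ga)$. By Lemma \ref{lem cover}, every chain has cost at least $\nu(\ga^1)+\mu\sum_ih(\ga^i)\ge\mu s$. This is the lower bound.

If $\mu=1$, then $E(s)=s$. If $\mu<1$, repeat $n$ times a block $\pi$ at which $\mu$ is attained. We get relations with $h\ge nh(\pi)$ and $\ka=\mu nh(\pi)+O(1)$. This proves the description of $\mu$. The upper bound follows from Lemma \ref{lem upper} and the monotonicity of $E$.
\end{proof}

\subsection{Supports with exponent $\lceil s/d\rceil$}

Let $p$ be odd and $d\ge2$. Let $\om_1,\dots,\om_{d-1}$ be the standard basis of $\Z^{d-1}$, put $\om_d=0$, and consider
\[
S=\{0,\ \om_1,\ (p+1)\om_1\}\cup\{p\,\om_{i+1}-\om_i\mid1\le i<d\}.
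\]
For $d=2$ this is $\{-1,0,1,p+1\}$. Since $p\,\om_1\in\conv S$, there are no admissible cuts.

\begin{thm}
For this support $E(s)=\lceil s/d\rceil$.
\end{thm}

\begin{proof}
Take one copy of $\om_1$ at level $0$, then $p-1$ copies of $(p+1)\om_1$ at level $1$, and $p^{i+1}$ copies of $p\,\om_{i+1}-\om_i$ at level $i+1$ for $1\le i<d$. This is an atom with $\ka=1$ that occupies the sites $0,\dots,d$. Its shifts by $0,d,2d,\dots$ show that $E(s)\le\lceil s/d\rceil$.

For the converse let $\ga$ be any atom. A carry lies in $\rho\conv S$ for some $\rho<1/(p-1)$. So its coordinates exceed $-1$ and their sum is less than $2$. Hence every carry is one of $\om_1,\dots,\om_d$. If $j$ and $j+1$ are both closed, the choice at level $j$ is zero or consists of $p^j$ copies of one vector. Therefore $p\,q_{j+1}-q_j\in S$. As $p$ is odd, the only possible steps from $q_j$ to $q_{j+1}$ are $0\to0$ and $\om_i\to\om_{i+1}$.

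It follows that a maximal run of consecutive closed covered indices has length at most $d-1$ and is preceded by an index that is not closed. Thus $h(\ga)\le d\,\ka(\ga)$. By Lemma \ref{lem cover} every chain has cost at least $s/d$.
\end{proof}

\section{Concluding remarks}

\subsection{Special tuples}

The congruences modulo $p^{e(\mathbf S)}$ apply to any three tuples, once the origin is added to the supports. The optimality in Theorem \ref{main} refers to the family of all tuples supported in $\mathbf S$. We make no claim of optimality for smaller families, such as tuples with equal entries or with vanishing constant terms.

\subsection{Hasse--Witt matrices}

Theorem \ref{main} concerns scalar congruences. The matrix congruences of \cite{VZ2, Va} of size $g$ amount to the divisibility of certain minors of size $g+1$. The counting in Lemma \ref{lem one} is specific to minors of size two, and we do not know the exact modulus for $g>1$ and arbitrary supports.

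\begin{thebibliography}{VZ2}

\bibitem[BV]{BV} F.~Beukers and M.~Vlasenko, \emph{Dwork crystals I, II, III}, arXiv:1903.11155, arXiv:1907.10390, arXiv:2105.14841.

\bibitem[Bl]{Bl} R.~Blache, \emph{$p$-Density, exponential sums and Artin--Schreier curves}, arXiv:0812.3382.

\bibitem[Di]{Di} R.~Diestel, \emph{Graph Theory}, 5th ed., Graduate Texts in Mathematics 173, Springer, 2017.

\bibitem[Dw]{Dw} B.~Dwork, \emph{$p$-adic cycles}, Publ. Math. IH\'ES \textbf{37} (1969), 27--115.

\bibitem[KS]{KS} P.~Kartik and A.~Smirnov, \emph{Dwork congruences via $q$-deformation}, arXiv:2505.04039.

\bibitem[Ko]{Ko} P.~Koroteev, \emph{Calogero--Moser polynomial approximations and Dwork congruences for complete flags}, arXiv:2611.02417.

\bibitem[Me]{Me} A.~Mellit, unpublished preprint on Dwork's congruences (2009); see \cite[Theorem 2.1]{VZ1}.

\bibitem[MV]{MV} A.~Mellit and M.~Vlasenko, \emph{Dwork's congruences for the constant terms of powers of a Laurent polynomial}, Int. J. Number Theory \textbf{12} (2016), 313--321; arXiv:1306.5811.

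\bibitem[PM]{PM} S.~Pineda Montoya, \emph{Quadratic supercongruences for total-degree truncations of factorial-ratio series}, arXiv:2612.14385.

\bibitem[SvS]{SvS} K.~Samol and D.~van Straten, \emph{Dwork congruences and reflexive polytopes}, Ann. Math. Qu\'ebec \textbf{39} (2015), 185--203; arXiv:0911.0797.

\bibitem[Va]{Va} A.~Varchenko, \emph{Dwork-type congruences and $p$-adic KZ connection}, arXiv:2205.01479.

\bibitem[VZ1]{VZ1} A.~Varchenko and W.~Zudilin, \emph{Ghosts and congruences for $p^s$-approximations of hypergeometric periods}, J. Aust. Math. Soc. \textbf{116} (2024), 96--127. Numbering as in arXiv:2107.08548.

\bibitem[VZ2]{VZ2} A.~Varchenko and W.~Zudilin, \emph{Congruences for Hasse--Witt matrices and solutions of $p$-adic KZ equations}, arXiv:2108.12679.

\bibitem[Vl]{Vl} M.~Vlasenko, \emph{Higher Hasse--Witt matrices}, Indag. Math. \textbf{29} (2018), 1411--1424; arXiv:1605.06440.

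\end{thebibliography}

\end{document}
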